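\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dbar}{\bar{\partial}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\trdeg}{trdeg}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{ideaofproof}[theorem]{Idea of proof}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

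\title[Complete subvarieties of configuration spaces]{The dimension of complete subvarieties of configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every smooth projective complex variety $X$, the largest dimension of a complete subvariety of the configuration space $F(X,n)$ is a linear function of $n$ for large $n$. For all surfaces that map onto a curve or have irregularity at most $3$, and all $n>\max(2,\chi(\OO_X))$, we compute the largest dimension through a general point. For these surfaces and these $n$, this answers a question of Chen, Gounelas, and Ottem.
\end{abstract}

\maketitle

\section{Introduction}\label{S:introduction}

Suppose that $n$ points move on a projective variety, in an algebraic family with complete base, and never collide. In general, it is not known how many parameters such a family can have.

We work over $\C$. Varieties, including curves and surfaces, are integral, and subvarieties are closed. For a smooth projective variety $X$ of dimension $d\ge1$, let
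\[
 F(X,n)=\{(x_1,\dots,x_n)\in X^n : x_i\ne x_j \text{ for } i\neq j\}.
\]
Let $m(X,n)$ be the largest dimension of a complete subvariety of $F(X,n)$. Let $m^\circ(X,n)$ be the largest $k$ such that a general point of $F(X,n)$ lies on a complete subvariety of dimension $k$.

For curves, these numbers are at most $1$, and Faber and Looijenga asked when $m(X,3)=1$ \cite[Question~11.2]{FL}. Chen, Gounelas, and Ottem recently showed that for a curve of genus at least $2$, every point of $F(X,n)$ lies on a complete curve \cite[Theorem~1.1]{CGO}. They then raised the problem in higher dimension \cite[\S\S1 and~5]{CGO}:

\begin{question}\label{Q:main}
What are $m(X,n)$ and $m^\circ(X,n)$? In particular, if $X$ is a surface, when does a general point of $F(X,n)$ lie on a complete surface?
\end{question}

They gave a lower bound valid for all $X$, and better ones when $X$ maps onto a curve or when $n=2$ and $X$ is irregular. They obtained upper bounds for fake projective spaces, fake quadrics, and K3 surfaces, and singled out surfaces as a difficult case.

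To state our answer for a surface $X$, let $q=h^1(\OO_X)$ and $p_g=h^2(\OO_X)$. Let $\nu\in\{1,2,\dots,\infty\}$ be the supremum of the sizes of finite sets of pairwise disjoint curves in $X$. A \defi{fibration} is a morphism with connected fibers from $X$ onto a smooth projective curve; it is \defi{irrational} if that curve has positive genus.

\begin{theorem}\label{T:surfaces}
Let $X$ be a smooth projective surface, and let $n\ge3$.
\begin{enumerate}[\upshape (a)]
\item If $X$ has an irrational fibration, then $m(X,n)=m^\circ(X,n)=n+1$.
\item If $X$ has a fibration but no irrational one, then $m(X,n)=m^\circ(X,n)=n$.
\item If $X$ has no fibration, $q=0$, and $n>\chi(\OO_X)$, then $m(X,n)=\min(n,\nu)$ and $m^\circ(X,n)=1$.
\item If $X$ has no fibration and $q>0$, then $m^\circ(X,n)\le3$. Equality holds if $n=3$. It holds for all $n\ge 3$ if $X$ has a nonconstant morphism to an abelian variety of dimension at most $3$, as is the case when $q\le3$.
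\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:covered}
Let $X$ be a smooth projective surface with $q\le3$, and let $n>\max(2,\chi(\OO_X))$. A general point of $F(X,n)$ lies on a complete surface if and only if $q>0$ or $X$ has a fibration.
\end{corollary}

Call morphisms $f,g\colon T\to X$ \defi{disjoint} if $f(t)\ne g(t)$ for all $t\in T$. Part~(c) of Theorem~\ref{T:surfaces} rests on the following bound, proved in Section~\ref{S:disjoint}.

\begin{theorem}\label{T:disjoint}
Let $X$ and $T$ be smooth projective surfaces, with $q(X)=0$. If $f_1,\dots,f_n\colon T\to X$ are pairwise disjoint and one of them is surjective, then all of them have the same degree, and $n\le\chi(\OO_X)$.
\end{theorem}

The bound does not depend on $T$. This is in contrast with maps to a curve of genus at least $2$: there Chen and Salter bound $n$ in terms of the genera of both source and target \cite[Theorem~6.3]{CS}, and by \cite[Theorem~1.1]{CGO} no bound in terms of the target alone exists.

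\begin{example}
The bound can be attained. The Fermat quintic surface has $q=0$ and $\chi(\OO_X)=5$, and the group of order $5$ generated by $\operatorname{diag}(1,\zeta_5,\zeta_5^2,\zeta_5^3)$ acts freely on it. The elements of this group are five pairwise disjoint maps $X\to X$.
\end{example}

\begin{example}
Let $X\subset\PP^3$ be a very general surface of degree $k\ge4$. Then $X$ has Picard number $1$, so $\nu=1$. By Theorem~\ref{T:surfaces}(c), there is no complete surface in $F(X,n)$ once $n\ge\binom{k-1}{3}+2$. The case $k=4$ is contained in \cite[Proposition~5.7]{CGO}.
\end{example}

In arbitrary dimension, we answer the first part of Question~\ref{Q:main} up to an additive constant, in terms of subvarieties of $X$ itself. Let $e$ be the largest integer such that for every $N$, the variety $X$ contains $N$ pairwise disjoint subvarieties of dimension $e$. Define $e^\circ$ in the same way, but require that the $N$ subvarieties can be chosen to pass through $N$ general points, one through each.

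\begin{theorem}\label{T:linear}
Let $X$ be a smooth projective variety of dimension $d\ge1$. There are integers $c,c^\circ\ge0$ such that for all sufficiently large $n$,
\[
 m(X,n)=en+c \qquad\text{and}\qquad m^\circ(X,n)=e^\circ n+c^\circ .
\]
\end{theorem}

We prove Theorem~\ref{T:linear} in Section~\ref{S:linear}, where we also compute both numbers for $\PP^d$. Theorem~\ref{T:surfaces} is proved in Section~\ref{S:surfaces}.

\begin{remark}\label{R:open}
We do not settle Question~\ref{Q:main} for every surface and every $n$. For the existence of a complete surface through a general point, two cases remain, both for surfaces with no fibration. In the first, $q=0$ and $2\le n\le\chi(\OO_X)$; this includes two points on a very general K3 surface. In the second, $q>0$, every simple factor of the Albanese variety has dimension at least $4$, and $n\ge5$ (see Lemma~\ref{L:albanese} for $n\le4$).
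\end{remark}

\section{Proof of Theorem~\ref{T:disjoint}}\label{S:disjoint}

\begin{ideaofproof}
The graphs of the $f_i$ are disjoint sections of $T\times X\to T$. To each one we attach a vector in a Hermitian space, by pulling back the holomorphic $2$-forms of $X$. Disjointness determines all the inner products of these vectors, and the resulting matrix is positive semidefinite only if $n\le\chi(\OO_X)$. (For disjoint sections of a family of curves, Landesman and Poonen \cite[\S2]{LP} compute the analogous intersection matrix and use its invertibility.)
\end{ideaofproof}

\begin{notation}
On a smooth projective surface, $\langle\sigma,\tau\rangle=\int\sigma\wedge\bar\tau$ is a positive definite Hermitian form on the space of holomorphic $2$-forms. Let $X$ and $T$ be as in Theorem~\ref{T:disjoint}, and fix an orthonormal basis $\sigma_1,\dots,\sigma_{p_g}$ of $H^0(X,\Omega^2_X)$. For a morphism $f\colon T\to X$, let
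\[
 v_f=(f^*\sigma_1,\dots,f^*\sigma_{p_g})\in H^0(T,\Omega_T^2)^{\oplus p_g}.
\]
Set $\deg f=0$ if $f$ is not surjective. Then $\langle v_f,v_f\rangle=p_g\deg f$.
\end{notation}

The next lemma is a form of the holomorphic Lefschetz formula for coincidences, and we follow the classical proof for fixed points \cite[Chapter~3, \S4]{GH}. A related identity for K3 surfaces is \cite[Lemma~5.6]{CGO}.

\begin{lemma}\label{L:lefschetz}
If $f,g\colon T\to X$ are disjoint, then $\langle v_f,v_g\rangle=-\deg f$.
\end{lemma}

\begin{proof}
Let $\mu$ be a volume form on $X$ with integral $1$. Let $(\alpha_b)$ and $(\alpha'_b)$ be closed $(1,1)$-forms whose classes are dual bases of $H^{1,1}(X)$. Since $q=0$, the surface $X$ has no cohomology with complex coefficients in odd degree. So the K\"unneth decomposition shows that the class of the diagonal $\Delta\subset X\times X$ is represented by $\eta+\eta'+\eta''$, where
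\begin{align*}
 \eta&=\pr_1^*\mu+\sum_a\pr_1^*\sigma_a\wedge\pr_2^*\bar\sigma_a,\\
 \eta'&=\sum_b\pr_1^*\alpha_b\wedge\pr_2^*\alpha'_b,\\
 \eta''&=\pr_2^*\mu+\sum_a\pr_1^*\bar\sigma_a\wedge\pr_2^*\sigma_a .
\end{align*}
These are $(0,2)$-forms with values in the first, second, and third summands, respectively, of the holomorphic vector bundle
\begin{equation}\label{E:splitting}
 \Omega^2_{X\times X}=\pr_1^*\Omega_X^2\ \oplus\ (\pr_1^*\Omega^1_X\otimes\pr_2^*\Omega^1_X)\ \oplus\ \pr_2^*\Omega^2_X .
\end{equation}

Dolbeault cohomology can be computed with either smooth forms or currents \cite[Chapter~3, \S1]{GH}. By Hodge theory, $\eta+\eta'+\eta''$ and the current of integration over $\Delta$ have the same Dolbeault class. The current restricts to zero on $F(X,2)$, so $\eta+\eta'+\eta''$ is $\dbar$-exact there. Since $\dbar$ preserves the decomposition~\eqref{E:splitting}, we obtain $\eta=\dbar\beta$ for a smooth $(2,1)$-form $\beta$ on $F(X,2)$.

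By hypothesis, $(f,g)$ maps $T$ into $F(X,2)$. On the surface $T$, the operators $\dbar$ and $d$ agree on $(2,1)$-forms. Stokes' theorem now gives
\[
 0=\int_T(f,g)^*\eta=\deg f+\langle v_f,v_g\rangle .\qedhere
\]
\end{proof}

\begin{proof}[End of proof of Theorem~\ref{T:disjoint}]
Let $v_i=v_{f_i}$. For $i\ne j$, Lemma~\ref{L:lefschetz} gives $\langle v_i,v_j\rangle=-\deg f_i$ and $\langle v_j,v_i\rangle=-\deg f_j$. These numbers are complex conjugates, so all the $f_i$ have the same degree $D$. Since one of the $f_i$ is surjective, $D>0$. The Gram matrix of $v_1,\dots,v_n$ is therefore
\[
 D\begin{pmatrix}
 p_g&-1&\cdots&-1\\
 -1&p_g&\cdots&-1\\
 \vdots&\vdots&\ddots&\vdots\\
 -1&-1&\cdots&p_g
 \end{pmatrix}.
\]
The sum of its entries is $nD(p_g+1-n)=\|v_1+\dots+v_n\|^2\ge0$. Hence $n\le p_g+1=\chi(\OO_X)$.
\end{proof}

\section{Linear growth}\label{S:linear}

In this section, $X$ is a smooth projective variety of any dimension $d\ge1$. We prove Theorem~\ref{T:linear} by finding products inside the projections of a complete subvariety of $F(X,n)$.

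\begin{notation}\label{N:sets}
For $I\subset\{1,\dots,n\}$, let $\pr_I\colon X^n\to X^{\#I}$ be the projection. Write $[i]=\{1,\dots,i\}$, so that $[0]=\emptyset$.

Let $U_{N,k}\subset X^N$ be the union of the complete $k$-dimensional subvarieties of $F(X,N)$. Let $V_{N,k}\subset X^N$ be the union of the products $Y_1\times\dots\times Y_N$ of pairwise disjoint $k$-dimensional subvarieties of $X$. For $0\le k\le d$, let
\begin{align*}
 \nu_k&=\sup\{N: V_{N,k}\ne\emptyset\},\\
 \nu_k^\circ&=\sup\{N: V_{N,k}\text{ contains a dense open subset of }X^N\}.
\end{align*}
Thus $\nu_d=\nu^\circ_d=1$. Also, $e$ is the largest $k$ with $\nu_k=\infty$, and $e^\circ$ is the largest $k$ with $\nu_k^\circ=\infty$.
\end{notation}

\begin{lemma}\label{L:sigma}
There is a countable union $\Sigma_n$ of proper closed subsets of $X^n$, stable under permutations of the coordinates, such that for all $t\in X^n-\Sigma_n$ and all nonempty $I\subset[n]$:
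\begin{enumerate}[\upshape (a)]
\item if $\pr_I(t)\in U_{\#I,k}$, then $k\le m^\circ(X,\#I)$;
\item if $\pr_I(t)\in V_{\#I,k}$, then $\#I\le\nu_k^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Hilbert schemes have countably many components, each of finite type, and integrality and disjointness are constructible conditions. By Chevalley's theorem, each $U_{N,k}$ and each $V_{N,k}$ is a countable union of constructible sets. Such a union either contains a dense open set or lies in a countable union of proper closed subsets. For all the $U_{N,k}$ and $V_{N,k}$ of the second kind with $N\le n$, pull these closed subsets back by all the coordinate projections $X^n\to X^N$, in every order, and take the union.
\end{proof}

Since $\C$ is uncountable, there is a complete subvariety of $F(X,n)$ of dimension $m^\circ(X,n)$ that is not contained in $\Sigma_n$.

The next proposition extends an observation about two coordinates made in the proof of \cite[Proposition~5.7]{CGO}.

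\begin{proposition}\label{P:greedy}
Let $T\subset F(X,n)$ be a complete subvariety. After permuting the coordinates, the integers
\[
 \delta_i=\dim\pr_{[i]}(T)-\dim\pr_{[i-1]}(T),
\]
whose sum is $\dim T$, have the following properties.
\begin{enumerate}[\upshape (a)]
\item We have $d\ge\delta_1\ge\delta_2\ge\dots\ge\delta_n\ge0$.
\item Each value $k$ occurs at most $\nu_k$ times among the $\delta_i$.
\item If $T\not\subset\Sigma_n$, then each value $k$ occurs at most $\nu_k^\circ$ times.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K_I\subset\C(T)$ be the function field of $\pr_I(T)$; it is the compositum of the $K_{\{i\}}$ for $i\in I$. Choose the order of the coordinates one at a time, so that
\begin{equation}\label{E:greedy}
 \trdeg(K_{[i-1]\cup\{j\}}/K_{[i-1]})\le\delta_i\qquad\text{for all } j\ge i.
\end{equation}
Then
\[
 \delta_{i+1}=\trdeg(K_{[i+1]}/K_{[i]})\le\trdeg(K_{[i-1]\cup\{i+1\}}/K_{[i-1]})\le\delta_i,
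\]
which proves (a).

Suppose that the value $k$ occurs $N\ge1$ times, at the indices in $I=\{a+1,\dots,a+N\}$. We claim that $\pr_I(t)\in V_{N,k}$ for all $t$ in a dense open subset of $T$. The claim gives (b). It also gives (c), by Lemma~\ref{L:sigma}(b), because if $T\not\subset\Sigma_n$ then every dense open subset of $T$ has a point outside $\Sigma_n$.

Let $t\in T$ be general. Let $T'$ be an irreducible component, containing $t$, of the fiber of $\pr_{[a]}|_T$ through $t$. Then $\dim T'\ge\dim T-\dim\pr_{[a]}(T)$. The fiber of $\pr_I|_{T'}$ through $t$ is contained in the fiber of $\pr_{[a+N]}|_T$ through $t$, which has dimension $\dim T-\dim\pr_{[a+N]}(T)$. Hence
\[
 \dim\pr_I(T')\ge\dim\pr_{[a+N]}(T)-\dim\pr_{[a]}(T)=Nk .
\]
For $i\in I$, let $Y_i=\pr_i(T')$. It is closed in $X$ because $T'$ is complete. It embeds in a general fiber of $\pr_{[a]\cup\{i\}}(T)\to\pr_{[a]}(T)$, so $\dim Y_i\le k$ by~\eqref{E:greedy}. Comparing dimensions, we find that each $Y_i$ has dimension $k$ and that
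\[
 \pr_I(T')=\prod_{i\in I}Y_i .
\]
This product lies in $F(X,N)$, so the $Y_i$ are pairwise disjoint. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:linear}]
Products of disjoint subvarieties show that $m(X,n)\ge en$. Let $n>\sum_{e<k\le d}\nu_k$, a finite number, and apply Proposition~\ref{P:greedy} to a complete subvariety $T$ of dimension $m(X,n)$. Then $\delta_n\le e$. Since $\pr_{[n-1]}(T)$ is a complete subvariety of $F(X,n-1)$, we get
\[
 m(X,n)\le m(X,n-1)+e .
\]
So the nonnegative integers $m(X,n)-en$ are eventually nonincreasing, and hence eventually constant.

Similarly, $m^\circ(X,n)\ge e^\circ n$. Let $n>\sum_{e^\circ<k\le d}\nu^\circ_k$, and take $T\not\subset\Sigma_n$ of dimension $m^\circ(X,n)$. Then $\delta_n\le e^\circ$ by Proposition~\ref{P:greedy}(c), and $\dim\pr_{[n-1]}(T)\le m^\circ(X,n-1)$ by Lemma~\ref{L:sigma}(a). We conclude as before.
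\end{proof}

\begin{example}
We have $m(\PP^d,2)=d-1$ \cite[Example~5.4]{CGO}. So for $X=\PP^d$ and $n\ge2$, we have $\delta_1+\delta_2\le d-1$, and hence $\delta_i\le\lfloor(d-1)/2\rfloor$ for $i\ge2$. The resulting upper bound matches the lower bound of \cite[Lemma~5.1]{CGO}, so
\[
 m(\PP^d,n)=m^\circ(\PP^d,n)=(d-1)+(n-2)\left\lfloor\frac{d-1}{2}\right\rfloor .
\]
\end{example}

\section{Proof of Theorem~\ref{T:surfaces}}\label{S:surfaces}

From now on, $X$ is a smooth projective surface. In Notation~\ref{N:sets}, we have $\nu_2=1$ and $\nu_1=\nu$.

Say that a curve $C\subset X$ \defi{moves} if it is not an isolated point of the Hilbert scheme. In that case, infinitely many curves are algebraically equivalent to $C$, so $C^2\ge0$. All but countably many curves move.

We use the following theorem of Totaro \cite[Theorem~2.1]{Totaro}. Given three pairwise disjoint connected effective divisors on a smooth projective variety, with proportional rational cohomology classes, there is a morphism with connected fibers onto a smooth curve such that each divisor is a positive rational multiple of a fiber.

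\begin{lemma}\label{L:fibers}\hfill
\begin{enumerate}[\upshape (a)]
\item If $C$ and $C'$ are disjoint curves that both move, then $C$ is a fiber of a fibration.
\item Up to isomorphism of the base, $X$ has at most countably many fibrations.
\item If $X$ has no fibration, then $\nu_1^\circ=1$.
\end{enumerate}
\end{lemma}

\begin{proof}\hfill
\begin{enumerate}[\upshape (a)]
\item We have $C^2\ge0$, $C'^2\ge0$, and $C\cdot C'=0$, so the Hodge index theorem gives $C^2=0$. Thus the infinitely many curves algebraically equivalent to $C$ are pairwise disjoint. By Totaro's theorem, $C$ is the support of a fiber of a fibration. Each of these curves has intersection number $0$ with the fibers, so it lies in a fiber, and one of them is a smooth fiber. Hence $C$ has the numerical class of a fiber, so the fiber supported on $C$ is $C$ itself.
\item The numerical class of the fibers determines which curves are contracted, and so determines the fibration.
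\item If $x_1,x_2\in X$ are very general, then every curve through either point moves. Now apply (a).\qedhere
\end{enumerate}
\end{proof}

For a complete subvariety $W\subset F(X,2)$ and $x\in X$, let $W_x\subset X$ be the fiber of the first projection. Then $x\notin W_x$. In particular, if $W$ is a threefold, then each $W_x$ is an effective divisor.

\begin{lemma}\label{L:threefold}
If $W\subset F(X,2)$ is a complete threefold, then the morphism $X\to\Pic(X)$ sending $x$ to $\OO_X(W_x)$ is nonconstant. In particular, $q>0$.
\end{lemma}

\begin{proof}
If it is constant, then the seesaw theorem gives $\OO(W)\simeq\pr_1^*L\otimes\pr_2^*M$ for line bundles $L$ and $M$ on $X$. Since $W$ contains no fiber of either projection, both $L$ and $M$ have nonzero sections. Since $W$ misses the diagonal, $L\otimes M$ is trivial. So $L$ and $M$ are trivial, and then so is $\OO(W)$, which is absurd.
\end{proof}

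\begin{lemma}\label{L:fourfold}
If $F(X,3)$ contains a complete fourfold $T$, then $X$ has an irrational fibration.
\end{lemma}

\begin{proof}
In Proposition~\ref{P:greedy}, we must have $(\delta_1,\delta_2,\delta_3)=(2,1,1)$. So $W=\pr_{\{1,2\}}(T)$ is a threefold. Let $W'=\pr_{\{1,3\}}(T)$. For $x\in X$, the fiber $T_x$ of $\pr_1|_T$ lies in $W_x\times W'_x$. Each component of $T_x$ has dimension at least $2$, while $W_x$ and $W'_x$ have dimension at most $1$. So each component is a product $C\times C'$ of curves $C\subset W_x$ and $C'\subset W'_x$, and these curves are disjoint. Since $T_x\to W_x$ is surjective, every component of $W_x$ occurs as such a $C$.

For a fixed curve $C$, the set of $x$ with $C\subset W_x$ is closed, and it is a proper subset of $X$ because it misses $C$. The same holds for $W'$. So for very general $x$, all curves in $W_x\cup W'_x$ move. By Lemma~\ref{L:fibers}(a), the divisor $W_x$ is then a sum of fibers of fibrations.

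If every fibration had base $\PP^1$, then by Lemma~\ref{L:fibers}(b) the fibers of fibrations would generate a countable subgroup of $\Pic(X)$. The morphism in Lemma~\ref{L:threefold} would send very general points into this subgroup, so it would be constant. This is a contradiction.
\end{proof}

It remains to construct subvarieties for irregular surfaces. Part~(a) below extends the use of the Albanese difference map for $n=2$ in \cite[\S5]{CGO}. Part~(b) gives a bound that does not decay with $n$.

\begin{lemma}\label{L:albanese}
Let $a\colon X\to A$ be a nonconstant morphism to an abelian variety, and let $n\ge2$.
\begin{enumerate}[\upshape (a)]
\item We have $m^\circ(X,n)\ge2n-\binom n2$.
\item If $\dim A\le3$, then $m^\circ(X,n)\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P=(P_1,\dots,P_n)$ be a point such that the $z_i=a(P_i)$ are distinct. Such points form a dense open subset of $X^n$.
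\begin{enumerate}[\upshape (a)]
\item For $i<j$, choose an effective divisor $\Theta_{ij}\subset A$ that contains $z_i-z_j$ but not $0$. The conditions $a(x_i)-a(x_j)\in\Theta_{ij}$ define a closed subset of $X^n$ that contains $P$ and lies in $F(X,n)$. It is locally cut out by $\binom n2$ equations.
\item After multiplying $A$ by elliptic curves, we may assume that $\dim A=3$. Choose pairwise disjoint smooth curves $Z_i\subset A$ with $z_i\in Z_i$, by taking for each $i$ in turn a general complete intersection through $z_i$ that avoids the earlier curves and the other $z_j$. We may take $Z_1$ and $Z_2$ of different degrees, so that neither is a translate of the other. Let
\[
 V=\{(x_1,\dots,x_n,y)\in X^n\times A : a(x_i)-y\in Z_i\text{ for all } i\}.
\]
Then $V$ contains $(P,0)$, and it is locally cut out by $2n$ equations in a variety of dimension $2n+3$. So a component $V_0$ through $(P,0)$ has dimension at least $3$. The projection $V\to X^n$ has finite fibers, since $y$ lies on both of the distinct curves $a(x_1)-Z_1$ and $a(x_2)-Z_2$. Its image lies in $F(X,n)$, since the $Z_i$ are disjoint. The image of $V_0$ is the required subvariety.\qedhere
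\end{enumerate}
\end{proof}

\begin{proof}[End of proof of Theorem~\ref{T:surfaces}]
Let $T\subset F(X,n)$ be a complete subvariety, with integers $\delta_i$ as in Proposition~\ref{P:greedy}. Since $\nu_2=1$, we have $\delta_i\le1$ for $i\ge2$. So $\dim T\le n+1$.
\begin{enumerate}[\upshape (a)]
\item Let $\phi\colon X\to Z$ be an irrational fibration. For general $P\in X^n$, the point $\phi^n(P)$ lies in $F(Z,n)$. It lies on a complete curve $B\subset F(Z,n)$: use translations if $Z$ has genus $1$, and \cite[Theorem~1.1]{CGO} otherwise. The morphism $\phi^n\colon X^n\to Z^n$ is flat of relative dimension $n$. So the preimage of $B$ is a complete subset of $F(X,n)$ of pure dimension $n+1$ that contains $P$.

\item If $\dim T=n+1$, then $\pr_{[3]}(T)$ is a fourfold, contradicting Lemma~\ref{L:fourfold}. So $m(X,n)\le n$. Products of $n$ distinct smooth fibers show that $m^\circ(X,n)\ge n$, as in \cite[Lemma~5.2]{CGO}.

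\item Suppose that $\delta_1=2$, so that $\pr_1(T)=X$. The closure of a closed point of the generic fiber of $\pr_1|_T$ is a surface in $T$ that surjects onto $X$. On a resolution of this surface, the $n$ projections are pairwise disjoint morphisms to $X$, and the first is surjective. This contradicts Theorem~\ref{T:disjoint}, since $n>\chi(\OO_X)$.

Thus all $\delta_i$ are at most $1$. By Proposition~\ref{P:greedy}(b), we have $\dim T\le\min(n,\nu)$. If $T\not\subset\Sigma_n$, then $\dim T\le1$ by Proposition~\ref{P:greedy}(c) and Lemma~\ref{L:fibers}(c). To attain the first bound, let $\min(n,\nu)$ points move on disjoint curves, and keep the others fixed outside these curves. To attain the second, move $x_1$ along a curve that avoids $x_2,\dots,x_n$.

\item If $T\not\subset\Sigma_n$, then each of the values $2$ and $1$ occurs at most once among the $\delta_i$, by Proposition~\ref{P:greedy}(c) and Lemma~\ref{L:fibers}(c). So $m^\circ(X,n)\le3$. Equality for $n=3$ follows from Lemma~\ref{L:albanese}(a) applied to the Albanese morphism. The last assertion follows from Lemma~\ref{L:albanese}(b).\qedhere
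\end{enumerate}
\end{proof}

\begin{remark}
Suppose that $q=0$ and $n\ge2$. If $\delta_1=2$, then $\delta_2=0$ by Lemma~\ref{L:threefold}, so $T$ is a surface. Hence if $X$ contains two disjoint curves, the formula $m(X,n)=\min(n,\nu)$ holds for all $n\ge2$. If $X$ has no fibration, then $m^\circ(X,n)\le2$ for all $n\ge 2$.
\end{remark}

\begin{question}
Let $X$ be a very general complete intersection surface in a simple abelian fourfold. Is $m^\circ(X,n)=1$ for large $n$? If so, then the hypothesis $q\le3$ cannot be removed from Corollary~\ref{C:covered}.
\end{question}

\end{document}
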